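# A short proof of the Crispo–Maremonti regularity theorem for the modified $p$-Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crispo and Maremonti proved that, for $p<2$ close to $2$, the modified $p$-Stokes system in $\mathbb R^n$ has a unique solution with $D^2u,\nabla\pi\in L^q$, $q>n$. We give a short proof of their theorem under a weaker restriction on $p$. The stress is constructed by one application of Schauder's fixed point theorem, and one integration by parts shows that it comes from a velocity field. The only elliptic estimates used are those for the Laplacian in $\mathbb R^n$.

## 1. Introduction

Let $n\ge3$, $1<p<2$ and $\mu\ge0$. The modified $p$-Stokes system is

$$\operatorname{div}S_\mu(\nabla u)-\nabla\pi=f,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^n,\tag{1}$$

where $S_\mu(G)=(\mu+|G|^2)^{(p-2)/2}G$ and $S_0(0)=0$. Throughout,

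$$n<q<\infty,\qquad q_1=\frac{np}{n+p}>1,\qquad \alpha=1-\frac nq,\qquad \kappa=\frac{2-p}{p-1}.$$

Tensors carry the Euclidean norm, and repeated indices are summed. The gradient appends a last index, and the divergence acts on the last index. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^n)$ and $r'$ for the conjugate exponent. Constants $c$ depend only on $n,p,q$. We use the singular integral operators

$$R=\nabla\nabla\Delta^{-1},\qquad Q=\nabla\Delta^{-1}\operatorname{div}.$$

### Known results

For $1<r<\infty$, let $H(r)$ be the Calderón–Zygmund constant of [5]. It is used there (Lemma 3.7 and the proof of Proposition 6.1) in the inequalities

$$\|Rg\|_r\le H(r)\|g\|_r,\qquad \|Qg\|_r\le H(r)\|g\|_r\qquad\text{for vector fields }g.\tag{2}$$

We need no other property of $H$. Put

$$M(r)=1-(2-p)H(r')(5+H(r)),\qquad \overline M(2)=2p-3-(2-p)(1+H(2)).$$

**Theorem** (Crispo–Maremonti [5, Theorem 1.1]). *Assume that $M(q_1)$, $M(q)$ and $\overline M(2)$ are positive. Let $f\in L^{q_1}\cap L^q$ and $\Lambda=\|f\|_{q_1}+\|f\|_q$. Then (1) has a solution with $\nabla u\in L^p$, $\pi\in L^{p'}$, $\nabla u,\pi\in C^{0,\alpha}$, and*

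$$\|D^2u\|_{q_1}+\|D^2u\|_q\le c\,\mu^{\frac{2-p}2}\Lambda+c\,\Lambda^{\frac1{p-1}},\qquad \|\nabla\pi\|_r\le c\|f\|_r\quad(r=q_1,q).$$

*It is unique among weak solutions with $\nabla u\in L^p$.*

Here a weak solution is a divergence-free field that satisfies (1) against divergence-free test fields. Velocities are understood modulo constants. Our standing assumption $q_1>1$ follows from $\overline M(2)>0$.

The proof in [5] is the only one I know. It relaxes the constraint $\operatorname{div}u=0$ and passes to eight limits: a Galerkin scheme, two mollifications, expanding balls, an artificial viscosity, a cut-off, a smoothing of $f$, and $\mu\to0$. The constraint is recovered through third-derivative estimates and a maximum principle.

For problems without pressure, more is known about the stress. Its $W^{1,2}$ regularity for the $p$-Laplace system, in a range of $p$, is due to Cianchi and Maz'ya [4] and to Balci, Cianchi, Diening and Maz'ya [2]. For scalar equations, Guarnotta and Mosconi [7] proved $W^{1,r}$ regularity for $p$ near $2$. De Filippis, Kuusi and Mingione [6] proved it for all $p>1$ and $1<r<2+\sigma_0$, with some $\sigma_0>0$. These results do not cover (1), and none is used below.

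### What is new

Let $A_r$ be the $L^r$ operator norm of $RQ$ on vector fields, and let $B_r$ be that of $Q$ on fields with three indices. Set $K_r=A_r+\sqrt2\,B_r$.

**Theorem 1.** *Assume that*

$$\kappa K_r<1\qquad\text{for }r=q_1,q.\tag{3}$$

*Let $f\in L^{q_1}\cap L^q$ and $\Lambda=\|f\|_{q_1}+\|f\|_q$. Then (1) has a solution with $\nabla u,\pi\in L^p\cap L^\infty\cap C^{0,\alpha}$ such that, for $r=q_1,q$,*

$$\|\nabla (S_\mu(\nabla u))\|_r+\|\nabla\pi\|_r\le c\|f\|_r,\tag{4}$$

$$\|D^2u\|_r\le c\big(\mu^{\frac{2-p}2}+\Lambda^\kappa\big)\|f\|_r.\tag{5}$$

*It is unique among weak solutions with $\nabla u\in L^p$.*

Section 4 checks that $M(r)>0$ implies $\kappa K_r<1$. Since $1+\kappa=1/(p-1)$ and $L^p\cap L^\infty\subset L^{p'}$, Theorem 1 contains the full Crispo–Maremonti theorem. Section 5 deduces their second theorem as well.

The standard bound $K_r\le C(n)\max(r,r')$ [8, Chapter II] shows that (3) holds when $2-p\le c(n)/q$. The corresponding bound on $H$ gives $M(q)>0$ only when $2-p\le c(n)/q^2$.

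The main contribution is the proof. We take the stress $V=S_\mu(\nabla u)$ as the unknown. Incompressibility becomes the linear condition $\operatorname{tr}V=0$, which we keep throughout. We relax instead the condition that $S_\mu^{-1}(V)$ be a gradient, and recover it by orthogonality. No approximation is needed when $\mu>0$, and one limit gives $\mu=0$.

Two ingredients have precedents. Absorbing the curl of the stress in a Calderón–Zygmund inequality is the Cordes-type idea used for a priori estimates in [7]. Combining such an inequality with Schauder's theorem is classical for quasilinear Beltrami equations; see [1].

## 2. Four classical facts

See [3, Chapters 3 and 9] and [8, Chapters II, III and V] for (a) and (b), and [9] for (d).

**(a) Sobolev and Morrey embeddings.** Let $X$ be the space of scalar or tensor fields $v\in L^p$ with $\nabla v\in L^{q_1}\cap L^q$, normed by $\|v\|_X=\|\nabla v\|_{q_1}+\|\nabla v\|_q$. Since $1/p=1/q_1-1/n$,

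$$\|v\|_p+\|v\|_\infty+[v]_{C^{0,\alpha}}\le c\|v\|_X.$$

Thus $X$ is isomorphic to a closed subspace of $L^{q_1}\times L^q$, so it is separable and reflexive. By Arzelà–Ascoli, weakly convergent sequences in $X$ converge locally uniformly. Also $\nabla v\in L^2$ for $v\in X$, because $q_1<2<q$.

**(b) Calderón–Zygmund and Hardy–Littlewood–Sobolev inequalities.** The operators $R$ and $Q$ are bounded on $L^r$ for $1<r<\infty$, and $Q$ is symmetric. Let $\partial_j\Delta^{-1}=\Delta^{-1}\partial_j$ denote convolution with the $j$-th derivative of the Newtonian kernel. It is bounded from $L^r$ to $L^{nr/(n-r)}$ for $1<r<n$. Hence it maps $L^{q_1}\cap L^q$ into $X$.

**(c) Liouville's theorem and orthogonality.** Let $1<r<\infty$. If a field in $L^r$, or the divergence of such a field, is harmonic, then it is zero. This follows by mollifying and using the mean value property. Consequently,

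$$E\in L^{r'},\quad\operatorname{div}E=0,\quad\nabla v\in L^r\qquad\Longrightarrow\qquad\int E\cdot\nabla v=0.\tag{6}$$

Indeed, $QE$ and $Q\nabla v-\nabla v$ are harmonic, hence zero, and $Q$ is symmetric.

**(d) Schauder–Tychonoff theorem.** Let $\mathcal B$ be a nonempty, bounded, closed, convex subset of a separable reflexive Banach space. Every weakly sequentially continuous map $\mathcal B\to\mathcal B$ has a fixed point. (The weak topology on $\mathcal B$ is compact and metrizable.)

## 3. Proof of Theorem 1

In Steps 1–3 we assume $\mu>0$. The exponent $r$ is $q_1$ or $q$.

### Step 1. Pointwise estimates

The map $S_\mu$ is a bijection of $\mathbb R^{n\times n}$, since $\tau\mapsto(\mu+\tau^2)^{(p-2)/2}\tau$ increases strictly from $0$ to $\infty$. With $a=(\mu+|G|^2)^{(2-p)/2}$, its derivative is the symmetric operator

$$DS_\mu(G)=\frac1a\Big(\mathrm{Id}-(2-p)\frac{G\otimes G}{\mu+|G|^2}\Big)\ \ge\ \frac{p-1}{a}\,\mathrm{Id}.$$

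So $S_\mu$ is a smooth diffeomorphism.

Given a trace-free matrix field $V\in X$, define

$$G=S_\mu^{-1}(V),\qquad a=(\mu+|G|^2)^{\frac{2-p}2},\qquad b=\nabla\log a.$$

Then $G=aV$, and the chain rule gives

$$|\nabla G|\le\frac{a|\nabla V|}{p-1},\qquad |V||b|\le\frac{|G|}{a}\cdot\frac{(2-p)|G||\nabla G|}{\mu+|G|^2}\le\kappa|\nabla V|.\tag{7}$$

If $|G|^2\le\mu$, then $a\le(2\mu)^{(2-p)/2}$. Otherwise $a\le(\sqrt2\,a|V|)^{2-p}$, that is, $a\le(\sqrt2\,|V|)^\kappa$. In both cases

$$a\le c\big(\mu^{\frac{2-p}2}+|V|^\kappa\big).\tag{8}$$

In particular, $a$ is bounded and $G\in X$.

Write $(\operatorname{curl}V)_{ijk}=\partial_kV_{ij}-\partial_jV_{ik}$. By the product rule,

$$\operatorname{curl}G=a\,(\operatorname{curl}V+N),\qquad\text{where } N_{ijk}=V_{ij}b_k-V_{ik}b_j.\tag{9}$$

Put $t_k=N_{iik}$. Since $\operatorname{tr}V=0$, we have $t_k=-V_{ik}b_i$. Also $|N|^2=2|V|^2|b|^2-2|Vb|^2$. Hence (7) gives

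$$|t|\le\kappa|\nabla V|,\qquad |N|\le\sqrt2\,\kappa|\nabla V|.\tag{10}$$

### Step 2. A fixed point

For trace-free $V\in X$, with $N$ and $t$ as above, define

$$\pi=\Delta^{-1}\operatorname{div}(t-f),\qquad \Phi(V)=\nabla\Delta^{-1}(f+\nabla\pi)-\Delta^{-1}\operatorname{div}N.$$

Both belong to $X$, by (b) and (10). The choice of $\pi$ gives

$$\Delta\operatorname{tr}\Phi(V)=\operatorname{div}f+\Delta\pi-\operatorname{div}t=0,$$

so $\Phi(V)$ is trace-free by (c). Moreover,

$$\nabla\pi=Q(t-f),\qquad \nabla\Phi(V)=R(f-Qf)+RQt-QN.\tag{11}$$

By (10), there is a constant $c_0=c_0(n,p,q)$ such that

$$\|\nabla\Phi(V)\|_r\le c_0\|f\|_r+\kappa K_r\|\nabla V\|_r.$$

By (3), $\Phi$ therefore maps the nonempty, bounded, closed, convex set

$$\mathcal B=\Big\{V\in X:\ \operatorname{tr}V=0,\quad \|\nabla V\|_r\le\frac{c_0\|f\|_r}{1-\kappa K_r}\ \text{ for }r=q_1,q\Big\}$$

into itself.

To check weak continuity, note that $\log a$ is a smooth function of $V$. Hence $N=L(V)\nabla V$, where $L$ is a continuous function with values in linear maps. Suppose $V_m\rightharpoonup V$ in $X$. By (a), $L(V_m)\to L(V)$ pointwise and boundedly. Dominated convergence gives $L(V_m)^{\mathsf T}\psi\to L(V)^{\mathsf T}\psi$ in $L^{r'}$ for every $\psi\in L^{r'}$. Thus $N_m\rightharpoonup N$ and $t_m\rightharpoonup t$ in $L^r$. By (11), $\Phi(V_m)\rightharpoonup\Phi(V)$ in $X$.

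By (d), there is $V\in\mathcal B$ with $\Phi(V)=V$.

### Step 3. The fixed point is the stress of a solution

The fixed point satisfies

$$\Delta V=\nabla(f+\nabla\pi)-\operatorname{div}N\tag{12}$$

in distributions. Since $N_{ijk}$ is antisymmetric in $j,k$, we have $\operatorname{div}\operatorname{div}N=0$. Taking the divergence of (12) shows that $\operatorname{div}V-f-\nabla\pi\in L^q$ is harmonic. Hence

$$\operatorname{div}V=f+\nabla\pi.\tag{13}$$

Now (12) and (13) give

$$\operatorname{div}\operatorname{curl}V=\Delta V-\nabla\operatorname{div}V=-\operatorname{div}N.$$

By (9), the field $E=a^{-1}\operatorname{curl}G=\operatorname{curl}V+N$ is therefore divergence-free. Both $E$ and $\nabla G$ lie in $L^2$, by (a) and (10). Using (6) and the antisymmetry of $E$, we obtain

$$0=\int E_{ijk}\,\partial_kG_{ij}=\frac12\int\frac{|\operatorname{curl}G|^2}{a}.$$

So $\operatorname{curl}G=0$, and $G=\nabla u$ for some vector field $u$. Then $V=S_\mu(\nabla u)$ and $\operatorname{div}u=a\operatorname{tr}V=0$. Together with (13), this is (1).

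Estimate (4) follows from $V\in\mathcal B$, (10) and (11). By (a), $\|V\|_\infty\le c\Lambda$, so (7) and (8) give (5). Finally, $\nabla u,\pi\in X\subset L^p\cap L^\infty\cap C^{0,\alpha}$.

### Step 4. The case $\mu=0$

Let $\mu_m\downarrow0$, and let $G_m,V_m,\pi_m$ be the fields just constructed. They are bounded in $X$ by (4) and (5). Along a subsequence they converge weakly in $X$, and locally uniformly, to $G,V,\pi$.

The estimates pass to the limit, as do the linear equations $\operatorname{curl}G=0$, $\operatorname{tr}G=0$ and (13). The map $(\mu,G)\mapsto S_\mu(G)$ is continuous, including at $(0,0)$, because $|S_\mu(G)|\le|G|^{p-1}$. Hence $V=S_0(G)$. Writing $G=\nabla u$ gives the required solution.

### Step 5. Uniqueness

Let $\mu\ge0$, and let $u,v$ be weak solutions with gradients in $L^p$. Then $T=S_\mu(\nabla u)-S_\mu(\nabla v)$ and $\rho=\operatorname{tr}QT$ belong to $L^{p'}$. Testing with the divergence-free fields $\Delta\phi-\nabla\operatorname{div}\phi$, where $\phi\in C_c^\infty$, gives

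$$\Delta\operatorname{div}T=\nabla\operatorname{div}\operatorname{div}T=\Delta\nabla\rho.$$

So $\operatorname{div}(T-\rho I)=0$ by (c). Since $\operatorname{div}(u-v)=0$, (6) yields

$$\int\big(S_\mu(\nabla u)-S_\mu(\nabla v)\big)\cdot(\nabla u-\nabla v)=0.$$

The map $S_\mu$ is strictly monotone, being the gradient of the strictly convex function $\frac1p(\mu+|G|^2)^{p/2}$. Thus $\nabla u=\nabla v$. Equation (1) then determines $\nabla\pi$, and integrability fixes the constant in $\pi$. ∎

## 4. Comparison of the hypotheses

**Lemma 2.** *If $1<r<\infty$ and $M(r)>0$, then $\kappa K_r<1$.*

*Proof.* Let $h$ be the $L^r$ operator norm of $Q$ on vector fields. Since $Q$ is a nonzero symmetric projection, $h\ge1$ and $h$ is also its norm on $L^{r'}$. By (2), $h\le H(r')$ and $A_r\le H(r)h$.

We claim that $B_r\le\sqrt3\,h$. This is the usual Marcinkiewicz–Zygmund argument. By duality we may assume $r\le2$. For Euclidean vectors $z_m$ and independent random signs $\varepsilon_m$, put $\xi=\sum\varepsilon_mz_m$ and $\sigma^2=\sum|z_m|^2$. Then $\mathbb E|\xi|^2=\sigma^2$ and $\mathbb E|\xi|^4\le3\sigma^4$. Hölder's inequality gives $\sigma^2\le(\mathbb E|\xi|)^{2/3}(\mathbb E|\xi|^4)^{1/3}$, and hence

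$$\sigma/\sqrt3\le\mathbb E|\xi|\le(\mathbb E|\xi|^r)^{1/r}\le\sigma.$$

A field $F$ with three indices is a finite family of vector fields $F_m$, on which $Q$ acts separately. Therefore

$$3^{-r/2}\|QF\|_r^r\le\mathbb E\Big\|Q\sum\varepsilon_mF_m\Big\|_r^r\le h^r\,\mathbb E\Big\|\sum\varepsilon_mF_m\Big\|_r^r\le h^r\|F\|_r^r,$$

which proves the claim.

It follows that

$$1+K_r\le h\big(1+\sqrt6+H(r)\big)\le H(r')\big(5+H(r)\big).$$

So $M(r)>0$ implies $(2-p)(1+K_r)<1$, which is equivalent to $\kappa K_r<1$. ∎

This completes the proof of [5, Theorem 1.1].

## 5. The second theorem of Crispo and Maremonti

Put

$$q_2=\frac{np}{np-n+p},\qquad \theta=\Big(1+p'\Big(\frac1n-\frac1q\Big)\Big)^{-1}.$$

**Corollary 3.** *Assume (3), and let $\mu=0$ and $f\in L^{q_2}\cap L^q$. Then (1) has a solution with $\nabla u,\pi\in C^{0,\alpha}$ and*

$$\|\nabla u\|_p^{p-1}+\|\pi\|_{p'}\le c\|f\|_{q_2},\qquad\|\nabla\pi\|_q\le c\|f\|_q,$$

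$$\|D^2u\|_q\le c\|f\|_q^{1+\kappa\theta}\|f\|_{q_2}^{\kappa(1-\theta)}.$$

*It is unique among weak solutions with $\nabla u\in L^p$.*

This contains [5, Theorem 1.2]. Indeed, with $a_0=nq/(nq+q-n)$ we have

$$\kappa\theta=\frac{a_0(2-p)}{p-a_0},\qquad\kappa(1-\theta)=\frac{p'(2-p)(1-a_0)}{p-a_0},$$

so our bound for $D^2u$ is the last of the three terms in the bound given there.

*Proof.* First suppose that $f$ has compact support, so that Theorem 1 applies. Let $V=S_0(\nabla u)$ and $W=\nabla\Delta^{-1}f$. Since $1/p'=1/q_2-1/n$, (b) gives $\|W\|_{p'}\le c\|f\|_{q_2}$.

The field $V-\pi I-W\in L^{p'}$ is divergence-free. By (6), $\|\nabla u\|_p^p=\int W\cdot\nabla u$, and so

$$\|V\|_{p'}=\|\nabla u\|_p^{p-1}\le c\|f\|_{q_2}.$$

Taking the trace in $Q(V-\pi I-W)=0$ gives $\pi=\operatorname{tr}Q(V-W)$, which bounds $\|\pi\|_{p'}$. The bound for $\nabla\pi$ is in (4). Since $\nabla u=|V|^\kappa V$, the chain rule and the Gagliardo–Nirenberg inequality give

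$$\|D^2u\|_q\le c\|V\|_\infty^\kappa\|\nabla V\|_q\le c\|V\|_{p'}^{\kappa(1-\theta)}\|\nabla V\|_q^{1+\kappa\theta}.$$

With (4), this is the remaining estimate.

For general $f$, apply the above to $f\mathbf 1_{\{|x|<m\}}$. The fields $\nabla u_m$ and $\pi_m$ are bounded in $L^p$ and $L^{p'}$ respectively, and their gradients are bounded in $L^q$. By Morrey's inequality they are bounded in $C^{0,\alpha}$, so a subsequence converges locally uniformly. The equations and estimates pass to the limit. Step 5 gives uniqueness. ∎
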